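\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{{\bf Z}}
\title{Orientably regular maps with given type and exponent group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
\noindent The exponent group of an orientably regular map of valency $n$ consists of the units $j$ mod~$(n)$ for which the map is invariant under Wilson's operation $H_j$. We prove that for every hyperbolic type $\{m,n\}$ with $m\geq 6$, every group of units mod~$(n)$ is the exponent group of infinitely many orientably regular maps of that type. The same holds for $m=5$ if $n$ is even. For $m=4$ every group of units occurs, except for the group of squares modulo a prime $n\equiv 3$ mod~$(4)$. The main construction is a covering whose group of translations is a monomial module, as in the Hamming maps. For odd $m$ its input is supplied by theorems of Agol and Wise.
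\end{abstract}

{\bf MSC classification:} Primary 05C10, secondary 20B25, 20F55, 20F67, 57M15.

{\bf Keywords:} Orientably regular map, exponent group, Wilson operation, Hamming map, Frobenius group.

\section{Introduction}

All maps in this paper lie on compact connected oriented surfaces. Such a map $\cal M$ is {\sl orientably regular\/} if any arc can be carried to any other by an orientation-preserving automorphism. It has {\sl type\/} $\{m,n\}$ if its faces are $m$-gons and its vertices have valency $n$, and this type is {\sl hyperbolic\/} if $1/m+1/n<1/2$. For each $j$ in the group $\Z_n^*$ of units mod~$(n)$, Wilson~\cite{Wil} defined a new embedding $H_j({\cal M})$ of the same graph, in which the rotation at each vertex is replaced with its $j$-th power. Following Nedela and \v Skoviera~\cite{NS}, we call $j$ an {\sl exponent\/} of $\cal M$ if $H_j({\cal M})\cong{\cal M}$ as oriented maps. The exponents form a subgroup ${\rm Ex}\,{\cal M}$ of $\Z_n^*$. The map is reflexible if this subgroup contains $-1$, and it is {\sl kaleidoscopic\/}~\cite{ACS} if ${\rm Ex}\,{\cal M}=\Z_n^*$.

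The basic problem is to decide which subgroups can occur. If only the valency is prescribed then all of them do: \v Sir\'a\v n and Wang~\cite{SW} realised $\Z_n^*$, and Conder and \v Sir\'a\v n~\cite{CS} realised every subgroup (see~\cite{ACPS} for a non-orientable analogue). These results do not prescribe the face valency. For a given hyperbolic type, \v Sir\'a\v n, Stanekov\'a and Olej\'ar~\cite{SSO} realised $\{\pm1\}$, and Bachrat\'a and Bachrat\'y~\cite{BB} realised the trivial group. Larger groups present a new difficulty, since each further pair of exponents $\pm j$ imposes another relation on the triangle group. For $m=3$ these relations can be impossible to satisfy~\cite{SW}.

Here we solve the problem for all hyperbolic types with $m\geq 6$, showing that every subgroup of $\Z_n^*$ occurs infinitely often. We also solve it for $m=4$, where there is one family of exceptions, and for $m=5$ when $n$ is even. In particular, there are kaleidoscopic maps of all these types. For $m=3$, and for $m=5$ with $n$ odd, we have only partial results.

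The method comes from Jones's study~\cite{Jon} of the orientably regular embeddings of the Hamming graphs $H(d,q)$. Their automorphism groups are extensions of $F_q^d$ by a cyclic monomial group, and each has a normal subgroup acting on every coordinate as the Frobenius group $AGL_1(q)$. Jones showed that $H_j$ changes a multiplier $\omega$ of this action to $\omega^j$, and that the map determines $\omega$ up to field automorphisms, so that the exponents can be read off from $\omega$. We use the same mechanism, but allow an arbitrary finite quotient of a suitable universal group to permute the coordinates. The exponent group then appears as the stabiliser of a set of multipliers, which we are free to choose. Coverings have been used before to remove unwanted symmetries, for instance by Jones~\cite{Jon2} for reflections of hypermaps, and by Poto\v cnik and Spiga~\cite{PS} for automorphisms of graphs.

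\section{Construction of Hamming coverings}

Let $n\geq 3$. An orientably regular map $\cal M$ of type $\{m,n\}$ is equivalent to a finite group $G={\rm Aut}^+{\cal M}$ with generators $x$ and $y$ such that $x$, $y$ and $xy$ have orders $n$, $2$ and $m$ (see~\cite{JS}). The embedded graph is simple if and only if $\langle x\rangle\cap y\langle x\rangle y=1$. The map $H_j({\cal M})$ corresponds to the generators $x^j$ and $y$, so $j$ is an exponent if and only if $x\mapsto x^j$, $y\mapsto y$ extends to an automorphism of $G$. In that case $x^jy$ has order $m$, and so has $x^{-j}y$, which is conjugate to its inverse.

For each subgroup $A$ of $\Z_n^*$ containing $-1$ we therefore define
\[\Lambda=\Lambda(m,n,A)=\langle x,y\mid x^n=y^2=(x^jy)^m=1\;\;(j\in A)\rangle.\]
Let $E$ be the semidirect product of $\Lambda$ by $A$, in which $j\in A$ is represented by an element $h_j$ with
\[h_jxh_j^{-1}=x^j,\qquad h_jyh_j^{-1}=y.\]
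Let $\lambda:E\to A$ be the natural epimorphism, and for $U\leq A$ let $E_U=\lambda^{-1}(U)$. We identify the subgroup $D=\langle x,h_j\mid j\in A\rangle$ of $E$ with the group of permutations $i\mapsto ji+b$ ($j\in A$) of $\Z_n$ whenever $x$ has order $n$ in $\Lambda$, as it will in all our applications.

A {\sl base subgroup\/} is a subgroup $B$ of finite index in $\Lambda$, normal in $E$, which contains none of the elements
\begin{equation}
x^ayx^by\;\;\bigl((a,b)\in\Z_n^2\setminus\{(0,0)\}\bigr),\qquad (xy)^i\;\;(0<i<m),\qquad (x^jy)^m\;\;(j\in\Z_n^*\setminus A).
\end{equation}
If these elements are non-trivial and $\Lambda$ is residually finite then a base subgroup exists: take a subgroup of finite index avoiding them, and pass to its core in $E$.

Now let $K$ be any subgroup of finite index in $\Lambda$ which is normal in $E$. Then $E$ acts on the homomorphisms $f$ from $K$ to a given group by $f^e(g)=f(ege^{-1})$. We use homomorphisms to the Frobenius group $AGL_1(p)$ of transformations $t\mapsto\omega t+b$ of $F_p$, where $p$ is an odd prime. A transformation with multiplier $\omega\neq 1$ has a unique fixed point, and has the same order as $\omega$. Two such transformations commute only if their fixed points coincide, and every non-abelian subgroup contains the translation group $T\cong F_p$. Composing $f:K\to AGL_1(p)$ with the natural map to $F_p^*$ gives a character $\theta:K\to F_p^*$, the {\sl multiplier\/} of $f$. We say that $f$ is {\sl $U$-admissible\/} if
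\begin{itemize}
\item $f(K)$ is non-abelian, and
\item the stabiliser of $\theta$ in $E$ is contained in $E_U$.
\end{itemize}
Given such an $f$, and a base subgroup $B$ with $|K:K\cap B|$ coprime to $p$, put
\begin{equation}
L=B\cap K'K^{p-1},\qquad N=L\cap\bigcap_{e\in E_U}\ker f^e.
\end{equation}
Since $K$ is finitely generated, and $\ker f^e$ depends only on the coset $Ke$, these are normal subgroups of finite index in $\Lambda$. We call the map with automorphism group $\Lambda/N$ a {\sl Hamming covering}, and denote it by ${\cal H}(f,U)$. To explain the name, let $d=|E_U:K|$. Inducing $f$ from $K$ gives a homomorphism
\[E_U\to AGL_1(p)\wr S_d\leq{\rm Aut}\,H(d,p),\]
under which $L/N$ acts faithfully by translations on the vertex set $F_p^d$.

Our main result is as follows.

\begin{thm}
Let $\{m,n\}$ be a hyperbolic type with $m\geq 6$, and let $U$ be any subgroup of $\Z_n^*$. Then there are infinitely many orientably regular maps $\cal M$ of type $\{m,n\}$ with ${\rm Ex}\,{\cal M}=U$. They can be chosen so that their graphs are simple, and so that $H_j({\cal M})$ has type $\{m,n\}$ for every $j\in\Z_n^*$.
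\end{thm}

For even $m$ the maps are constructed explicitly in \S 4. For odd $m$ the proof, given in \S 6, depends on the results from geometric group theory stated in \S 5. The same argument gives our second theorem, in which $\pm U$ denotes the group generated by $U$ and $-1$.

\begin{thm}
Let $n\geq 4$ and $U\leq\Z_n^*$. Suppose that $a+b+c\neq 0$ for all $a,b,c\in\pm U$, as is always the case if $n$ is even. Then there are infinitely many orientably regular maps of type $\{5,n\}$ with simple graphs and exponent group $U$.
\end{thm}

Quadrangulations are dealt with in \S 7, where we prove the following.

\begin{thm}
Let $n\geq 5$ and $U\leq\Z_n^*$.
\begin{description}
\item[(a)] If $\pm U\neq\Z_n\setminus\{0\}$ then there are infinitely many orientably regular maps of type $\{4,n\}$ with simple graphs and exponent group $U$.
\item[(b)] If $\pm U=\Z_n\setminus\{0\}$ then there is exactly one orientably regular map of type $\{4,n\}$ whose exponent group contains $U$. It embeds the $n$-cube $H(n,2)$, and its exponent group is $\Z_n^*$.
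\end{description}
\end{thm}

In case (b) $n$ is prime, and $U$ is either $\Z_n^*$ or a subgroup of index $2$ not containing $-1$. The three theorems therefore imply:

\begin{cor}
Let $\{m,n\}$ be a hyperbolic type with $m\geq 4$, and with $n$ even if $m=5$. A subgroup $U$ of $\Z_n^*$ fails to be the exponent group of an orientably regular map of type $\{m,n\}$ if and only if $m=4$, $n$ is a prime congruent to $3$ mod~$(4)$, and $U$ is the group of squares. In particular, there is a kaleidoscopic map of each of these types.
\end{cor}

\section{Properties of Hamming coverings}

\begin{lemma}
Let $N$ be a normal subgroup of finite index in $\Lambda$, contained in a base subgroup $B$, and let $\cal M$ be the corresponding map. Then $\cal M$ has a simple graph, $H_j({\cal M})$ has type $\{m,n\}$ for all $j\in A$, and
\[{\rm Ex}\,{\cal M}=\{j\in A\mid h_jNh_j^{-1}=N\}.\]
\end{lemma}

\noindent{\sl Proof.} The first family in $(1)$ includes the non-identity powers of $x$, and also $xyx^{-1}y$. Since $N$ avoids this family, $x$ and $y$ have orders $n$ and $2$ mod~$N$, and the graph is simple. The element $xy$ has order $m$ mod~$B$, and hence so has its conjugate $x^jy=h_jxyh_j^{-1}$ for each $j\in A$. These elements therefore have order $m$ mod~$N$.

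If $j\in\Z_n^*\setminus A$ then $(x^jy)^m\notin N$, so $j$ is not an exponent. If $j\in A$ then $j$ is an exponent if and only if conjugation by $h_j$ induces an automorphism of $\Lambda/N$. \hfill$\square$

\medskip

The next result shows that a Hamming covering determines its set of multipliers. It plays the role of Theorem~2.2 and Lemma~3.2 of~\cite{Jon}.

\begin{prop}
The map ${\cal H}(f,U)$ has exponent group $U$, and the order of its automorphism group is divisible by $p$.
\end{prop}

\noindent{\sl Proof.} The subgroup $L$ in $(2)$ is normal in $E$, its index in $K$ is coprime to $p$, and every character $K\to F_p^*$ is trivial on it. Thus $f(L)\leq T$. Since $f(K)$ contains $T$, and $|f(K):f(L)|$ is coprime to $p$, we have $f(L)=T$. Hence $f^e(L)=T$ for all $e\in E$.

Let $e_1,\ldots,e_d$ represent the cosets of $K$ in $E_U$. The homomorphisms $f^{e_i}$ embed $V=L/N$ in $T^d\cong F_p^d$, and $V$ projects onto each coordinate. In particular, $p$ divides $|V|$. Under this embedding the action of $g\in K$ on $V$ by conjugation is given by the diagonal matrix with entries $\theta^{e_i}(g)$. The characters of $K$ which occur as composition factors of $V$ are therefore precisely those in the orbit
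\[\Theta=\{\theta^e\mid e\in E_U\}.\]

By construction, $E_U$ normalises $N$. Conversely, suppose that $e\in E$ normalises $N$. As it also normalises $K$ and $L$, it permutes the isomorphism classes of composition factors of the $K$-module $V$. Thus $\theta^e\in\Theta$, say $\theta^e=\theta^{e'}$ with $e'\in E_U$. Then $e{e'}^{-1}$ fixes $\theta$, so $e\in E_U$ by admissibility. Lemma~3.1 now shows that the exponent group is $U$. \hfill$\square$

\begin{cor}
Suppose that $\Lambda$ has a base subgroup, and that some fixed $K$ has $U$-admissible homomorphisms to $AGL_1(p)$ for infinitely many primes $p$. Then there are infinitely many orientably regular maps $\cal M$, with simple graphs and exponent group $U$, such that $H_j({\cal M})$ has type $\{m,n\}$ for all $j\in A$. \hfill$\square$
\end{cor}

Free quotients provide one source of admissible homomorphisms.

\begin{lemma}
Let $\pi:K\to\Phi$ be an epimorphism onto a non-abelian free group, and let $\psi:K\to\Z$ be a non-zero homomorphism which factors through $\pi$. If the stabiliser of $\psi$ in $E$ is contained in $E_U$, then $K$ has a $U$-admissible homomorphism to $AGL_1(p)$ for every sufficiently large prime $p$.
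\end{lemma}

\noindent{\sl Proof.} Dividing by an integer, we may assume that $\psi$ is onto. Then $\Phi$, which has finite rank, has a basis on which $\psi$ takes the values $1,0,\ldots,0$. Send the first basis element to $t\mapsto\omega t$, where $\omega$ generates $F_p^*$, and the others to $t\mapsto t+1$. This gives an epimorphism $f:K\to AGL_1(p)$ with multiplier $\theta=\omega^{\psi}$. An element $e\in E$ fixes $\theta$ if and only if $\psi^e\equiv\psi$ mod~$(p-1)$. There are only finitely many homomorphisms $\psi^e$, so for large $p$ this implies that $\psi^e=\psi$. \hfill$\square$

\section{Examples with even face valency}

Let $m=2k\geq 4$. In this case $E$ is a finite extension of the Coxeter group
\[W=\langle r_i\;(i\in\Z_n)\mid r_i^2=1,\;(r_ir_{i'})^k=1\;\;(i-i'\in A)\rangle,\]
on which $D$ acts by permuting the subscripts. Let $\varepsilon:W\to\{\pm1\}$ send each $r_i$ to $-1$, and let $W^+$ be its kernel.

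\begin{lemma}
The group $E$ is the semidirect product of $W$ by $D$. If $w\in W$, and $\alpha\in D$ is given by $i\mapsto ji+b$, then $\lambda(w\alpha)=\varepsilon(w)j$. The group $\Lambda$ is residually finite, contains $W^+$ with index $2n$, and has a base subgroup.
\end{lemma}

\noindent{\sl Proof.} In $E$ put $r_0=yh_{-1}$ and $r_i=x^ir_0x^{-i}$. Then
\begin{equation}
x^ayx^by=x^ar_0x^{-b}r_0=r_ar_{a-b}\,x^{a-b},
\end{equation}
and in particular $(x^jy)^2=r_jr_0$. In terms of $D$ and $r_0$, the defining relations of $E$ say that $r_0^2=1$, that $r_0$ commutes with each $h_j$, and that $(r_jr_0)^k=1$ for $j\in A$. This is a presentation of the stated semidirect product. We have $\lambda(r_i)=-1$, giving the formula for $\lambda$ and the index of $W^+$.

The generators of a Coxeter group are distinct, and $r_jr_0$ has order $k$ if $j\in A$, and infinite order if $j\notin A\cup\{0\}$. Moreover $xy$ maps to an involution in $D$. By $(3)$, the elements $(1)$ are therefore non-trivial. Finally $W$ is a finitely generated linear group, so $W$, $E$ and $\Lambda$ are residually finite. \hfill$\square$

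\medskip

For the rest of this section let $\{2k,n\}$ be hyperbolic, with $k\geq 3$, and take $A=\Z_n^*$ and $K=W^+$. The elements $s_i=r_ir_0$ generate $K$, with defining relations $s_0=1$ and $(s_is_{i'}^{-1})^k=1$ for $i-i'\in A$. Thus any elements $g_i$ of a group, satisfying $(g_ig_{i'}^{-1})^k=1$ for all $i$ and $i'$, determine a homomorphism $f$ from $K$ with
\[f(r_ir_{i'})=g_ig_{i'}^{-1}.\]
Choose a prime $p\equiv 1$ mod~$(k)$ and an element $\omega\in F_p^*$ of order $k$, and define
\begin{equation}
g_0:t\mapsto\omega t,\qquad g_1:t\mapsto\omega^{-1}t+1,\qquad g_i=1\quad(i\neq 0,1).
\end{equation}
The multipliers of $g_0$, $g_1$ and $g_0g_1^{-1}$ are $\omega$, $\omega^{-1}$ and $\omega^2$. None of these is $1$, since $k\geq 3$, so all three elements have order dividing $k$. Hence $(4)$ defines a homomorphism $f:K\to AGL_1(p)$.

\begin{lemma}
This homomorphism $f$ is $U$-admissible for every $U\leq\Z_n^*$.
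\end{lemma}

\noindent{\sl Proof.} Since $n\geq 3$ the image contains $g_0$ and $g_1$. These have distinct fixed points, so it is non-abelian. The multiplier is given by
\[\theta(r_ir_{i'})=\omega^{c(i)-c(i')},\]
where $c:\Z_n\to\Z_k$ satisfies $c(0)=1$, $c(1)=-1$ and $c(i)=0$ otherwise. Writing $r_l(r_ir_{i'})r_l$ as $(r_lr_i)(r_{i'}r_l)$, we see that each $r_l$ inverts $\theta$. Thus $e=w\alpha$ fixes $\theta$ if and only if there is a constant $\kappa\in\Z_k$ such that
\[\varepsilon(w)\,c(\alpha i)=c(i)+\kappa\quad\hbox{for all}\;\; i\in\Z_n.\]
The left-hand side takes the same values as $c$, with the same multiplicities. If $n\geq 4$ then $0$ is the only repeated value, so $\kappa=0$. If $n=3$ then $k\geq 4$, and no non-trivial translation of $\Z_k$ preserves $\{0,\pm1\}$, so again $\kappa=0$.

It follows that either $\varepsilon(w)=1$ and $\alpha$ fixes $0$ and $1$, so that $\alpha=1$, or $\varepsilon(w)=-1$ and $\alpha$ transposes $0$ and $1$, so that $\alpha i=1-i$. In both cases $\lambda(e)=1$. \hfill$\square$

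\medskip

\noindent{\bf Example.} The size of the resulting maps is easily found. The presentation of $K$ gives $K/K'\cong C_k^{n-1}$, with basis $s_1,\ldots,s_{n-1}$, so by $(3)$ we can take $B=L=K'$. The stabiliser of $\theta$ is $K\cup Ke_0$, where $e_0=r_2\alpha$ with $\alpha i=1-i$, so $|\Theta|=n|U|$. Now $f^{e_0}$ is obtained by replacing the pair $g_0,g_1$ with $g_1^{-1},g_0^{-1}$. These pairs are conjugate under the affine map which transposes the two fixed points, so $f^{e_0}$ and $f$ have the same kernel. Thus $V$ has dimension exactly $n|U|$, and ${\rm Aut}^+{\cal H}(f,U)$ is a solvable group of order
\[2n\,k^{n-1}p^{\,n|U|}.\]
For instance, $k=4$, $n=3$, $p=5$ and $U=1$ give a chiral map of type $\{8,3\}$ and genus $251$, with $12000$ automorphisms.

\section{Preliminaries for odd face valency}

When $m$ and $n$ are odd and coprime the group $\Lambda$ is perfect, so there are no solvable examples. To find subgroups of finite index we use the following known results. Here `hyperbolic group' has Gromov's meaning, and a group is {\sl virtually special\/} if some subgroup of finite index is the fundamental group of a compact special cube complex~\cite{HW}.

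\begin{description}
\item[(A)] (Gersten and Stallings; see~\cite{Sta} and~\cite[Ch.~II.12]{BH}.) Consider a triangle of finite groups with trivial face group, in which each vertex group is generated by its two edge groups. Suppose that the three coset graphs have girths at least $2a$, $2b$ and $2c$, where $1/a+1/b+1/c<1$. Then the direct limit acts on a CAT$(-1)$ complex of hyperbolic triangles with angles $\pi/a$, $\pi/b$ and $\pi/c$. One triangle is a strict fundamental domain, its stabilisers are the given groups, and the links of its vertices are the coset graphs.

\item[(B)] (Wise~\cite{W1}.) A group acting properly and cocompactly on a simply connected polygonal complex satisfying the small cancellation condition $C'(1/6)$ acts properly and cocompactly on a CAT$(0)$ cube complex. (The cube complex is built from the walls of the polygonal complex, and the action need not be free.)

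\item[(C)] (Agol~\cite{Ago}; Haglund and Wise~\cite{HW}.) A hyperbolic group acting properly and cocompactly on a CAT$(0)$ cube complex is virtually special. A virtually special hyperbolic group is residually finite, and it has a subgroup of finite index in which every quasiconvex subgroup is a retract of a subgroup of finite index.

\item[(D)] (Ol'shanski\u{\i}~\cite[\S 3]{Ols}.) Let $H$ be a non-elementary subgroup of a hyperbolic group $G$, normalising no non-trivial finite subgroup of $G$. Then $H$ contains an element $g$ of infinite order such that $\langle g\rangle$ is a maximal elementary subgroup of $G$, and is therefore malnormal in $G$.

\item[(E)] (Osin~\cite{Osi}.) Let $\langle g_1\rangle,\ldots,\langle g_r\rangle$ be a malnormal family of infinite cyclic subgroups of a hyperbolic group $G$. If each $d_i$ is either $0$ or sufficiently large, then the groups $\langle g_i\rangle/\langle g_i^{d_i}\rangle$ embed in $G/\langle\!\langle g_1^{d_1},\ldots,g_r^{d_r}\rangle\!\rangle$. This quotient is hyperbolic relative to their images, so these images are almost malnormal.

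\item[(F)] (Wise's Malnormal Special Quotient Theorem~\cite{W2, AGM}.) If $G$ in (E) is virtually special, then there is an integer $d_0\geq 1$ such that $G/\langle\!\langle g_1^d,\ldots,g_r^d\rangle\!\rangle$ is hyperbolic and virtually special for every positive multiple $d$ of $d_0$.
\end{description}

Let $\Gamma$ be the simple graph with vertex set $\Z_n$ in which $i$ and $i'$ are adjacent if $i-i'\in A$. In this section we assume that
\begin{equation}
m\geq 7,\quad\hbox{or}\quad m=5\;\;\hbox{and $\Gamma$ has no triangles}.
\end{equation}
Put $\gamma=3$ in the first case and $\gamma=4$ in the second, so that $\Gamma$ has girth at least $\gamma$.

\begin{lemma}
Under the assumption $(5)$,
\begin{description}
\item[(a)] $E$ and $\Lambda$ are hyperbolic and virtually special;
\item[(b)] $\Lambda$ has a base subgroup;
\item[(c)] $\Lambda$ is non-elementary, and normalises no non-trivial finite subgroup of $E$.
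\end{description}
\end{lemma}

\noindent{\sl Proof.} (a) Put $r=yh_{-1}$ and $s=xh_{-1}$, so that $sr=xy$. The relators $(x^jy)^m$ are conjugate under the elements $h_j$. Hence $E$ is the direct limit of the triangle of groups with vertex groups
\[\Z_n\rtimes A,\qquad A\times\langle r\rangle,\qquad\langle r,s\mid r^2=s^2=(sr)^m=1\rangle\]
and edge groups $A$, $\langle r\rangle$ and $\langle s\rangle$. The first vertex group acts regularly on the arcs of $\Gamma$, with $A$ and $\langle s\rangle$ the stabilisers of the vertex $0$ and the edge $\{0,1\}$. Its coset graph is therefore the barycentric subdivision of $\Gamma$, of girth at least $2\gamma$. The other two coset graphs are $K_{2,|A|}$ and a cycle of length $2m$. Since $1/\gamma+1/2+1/m<1$, (A) gives a proper cocompact action of $E$ on a CAT$(-1)$ complex $X$. Thus $E$ and $\Lambda$ are hyperbolic.

We regard $X$ as a complex of regular $m$-gons with angles $2\pi/\gamma$, each formed from the $2m$ triangles around a vertex of the third kind. Then $D$ is the stabiliser of a vertex $v$, whose link is $\Gamma$. The vertex $i$ of $\Gamma$ corresponds to the edge from $v$ to $x^iyv$. As $E=\Lambda D$, the group $\Lambda$ is transitive on the vertices of $X$.

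Since $\Gamma$ has no multiple edges, distinct polygons cannot share two consecutive edges. If $m\geq 7$ then $X$ therefore satisfies $C'(1/6)$, and (B) applies. If $m=5$, cut each pentagon into five quadrilaterals by joining its centre to the midpoints of its sides, and give these the metric of a unit square. The links are now $\Gamma$, $K_{2,|A|}$ and a $5$-cycle, all of girth at least $4$, so we obtain a CAT$(0)$ square complex. In either case (C) completes the proof of (a).

(b) By (C) it is sufficient to show that the elements $(1)$ are non-trivial. Geodesics in $X$ are unique, so the $n$ neighbours $x^iyv$ of $v$ are distinct. If $x^ayx^by=1$ then $x^a$ fixes $yv$, so $a=0$ and hence $b=0$. The element $xy=sr$ has order $m$, since the vertex groups embed in $E$.

We will use the case $m\geq 7$ only when $A=\Z_n^*$, and we include this condition in $(5)$ from now on; the third family in $(1)$ is then empty. If $m=5$ and $j\in\Z_n^*\setminus A$, put $g=x^jy$ and consider the edge path through the vertices $g^iv$ ($i\in\Z$). At $v$ it uses the vertices $0$ and $j$ of the link. These are distinct and non-adjacent, and the edges of the link have length $\pi/2$, so they are at distance at least $\pi$. The path is thus a local geodesic, and hence a geodesic, so $g$ has infinite order.

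(c) Since $n\geq 3$, the rotation $x$ fixes no point of the link $\Gamma$. Its fixed point set in $X$ is convex, so it is $\{v\}$. If $Z$ is a finite subgroup normalised by $\Lambda$ then the finite group $Z\langle x\rangle$ fixes a point of $X$, which must be $v$. Conjugating by $\Lambda$, we see that $Z$ fixes every vertex. As $D$ acts faithfully on the neighbours of $v$, it follows that $Z=1$.

An elementary group with no non-trivial finite normal subgroup is trivial, infinite cyclic or infinite dihedral. Since $\Lambda$ has an element of order $m\geq 5$, it is non-elementary. \hfill$\square$

\section{Proofs of Theorems 2.1 and 2.2}

If $m$ is even then Theorem~2.1 follows from Corollary~3.3 and Lemmas~4.1 and 4.2, since there are infinitely many primes $p\equiv 1$ mod~$(m/2)$.

Now let $m$ be odd. For Theorem~2.1 take $A=\Z_n^*$. For Theorem~2.2 take $A=\pm U$; the hypothesis of that theorem says that $\Gamma$ has no triangles, and it holds for even $n$ since all units are then odd. In both cases Lemma~5.1 applies. By Corollary~3.3 and Lemma~3.4, it is sufficient to find $K$, $\pi$ and $\psi$ such that the stabiliser of $\psi$ in $E$ lies in $\Lambda$. We do this by killing powers of all but one of the images of a suitable element under $A$. This use of (F) to treat non-conjugate cyclic subgroups independently follows Wise's work on omnipotence~\cite{W2}.

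By Lemma~5.1(c) and (D), there is an element $g\in\Lambda$ of infinite order such that $\langle g\rangle$ is malnormal in $E$. For $j\in A$ put $g_j=h_jgh_j^{-1}$. If $u\in\Lambda$ and $u\langle g_i\rangle u^{-1}\cap\langle g_j\rangle\neq 1$, then $h_j^{-1}uh_i\in\langle g\rangle$. Applying $\lambda$ gives $i=j$, and then $u\in\langle g_j\rangle$. The subgroups $\langle g_j\rangle$ therefore form a malnormal family in $\Lambda$.

Consider the quotient
\[\overline\Lambda=\Lambda/\langle\!\langle g_j^d\mid j\in A,\; j\neq 1\rangle\!\rangle.\]
Apply (F) to the subfamily with $j\neq 1$, and (E) to the whole family, with exponent $0$ for $g_1=g$. We find that $d\geq 1$ can be chosen so that $\overline\Lambda$ is hyperbolic and virtually special, and so that the image $\overline g$ of $g$ generates an infinite almost malnormal subgroup. If $\overline\Lambda$ were elementary then $\langle\overline g\rangle$ would have finite index, and almost malnormality would force $\overline\Lambda=\langle\overline g\rangle$. This is impossible, since $\overline\Lambda$ is generated by elements of finite order.

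Thus $\overline\Lambda$ is non-elementary, so it has an element $z$ of infinite order with no non-trivial power in $\langle\overline g\rangle$. For all large $a$, the elements $\overline g^{\,a}$ and $z^a$ freely generate a quasiconvex subgroup $P$. Choose $a$ so that $P$ also lies in the subgroup of finite index given by (C). Then $P$ is a retract of a subgroup of finite index in $\overline\Lambda$. Let $K_1$ be the inverse image of that subgroup in $\Lambda$, and let $\pi:K_1\to P$ be the resulting epimorphism, so that $\pi(g^a)=\overline g^{\,a}$.

Let $K$ be the core of $K_1$ in $E$. Then $\Phi=\pi(K)$ has finite index in $P$, so it is a non-abelian free group. For $u\in K$ let $\psi(u)$ be the exponent sum of the generator $\overline g^{\,a}$ in $\pi(u)$. If $b=ad\,|E:K|$ then $g^b\in K$ and $\psi(g^b)=b/a\neq 0$.

Any $e\in E\setminus\Lambda$ has the form $uh_j$ with $u\in\Lambda$ and $j\neq 1$. Then $eg^be^{-1}=ug_j^bu^{-1}$ has trivial image in $\overline\Lambda$, so $\psi^e(g^b)=0$. Hence $\psi^e\neq\psi$, as required. \hfill$\square$

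\section{Proof of Theorem 2.3}

Let $m=4$ and $A=\pm U$. We use Lemma~4.1 with $k=2$, so that $W$ is a right-angled Coxeter group. Put $S=\Z_n\setminus A$. Distinct generators $r_a$ and $r_b$ commute if $a-b\in A$, and they generate an infinite dihedral group if $a-b\in S$.

We begin with (b), where $S=\{0\}$. Here $n$ is prime, $W\cong C_2^n$ and $D=AGL_1(n)$. By \S 2, a map of type $\{4,n\}$ whose exponent group contains $U$ corresponds to a subgroup $N$ of $\Lambda$ which is normal in $E_U$. Since $E_UW=E$, the group $E_U$ acts on $W^+$ as $D$ does. This action is irreducible: over an algebraic closure of $F_2$, the element $x$ has $n-1$ one-dimensional eigenspaces, permuted transitively by the elements $h_j$. Now $(xy)^2\in W^+\setminus N$, so $N\cap W^+=1$, and hence $N$ centralises $W^+$. Since $D$ acts faithfully on $W^+$, we obtain $N\leq W\cap\Lambda=W^+$, so $N=1$. Conversely, $N=1$ gives a map of type $\{4,n\}$ with exponent group $\Z_n^*$. Identifying its vertex set $E/D$ with $W$, we see that its graph is the Cayley graph of $W$ for the generators $r_i$, that is, the $n$-cube.

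For (a) we have $S\neq\{0\}$, so $\Lambda$ is infinite. Being residually finite, it has infinitely many base subgroups. If $U=A$, Lemma~3.1 shows that these give the required maps. We may therefore assume that $|A:U|=2$ and $-1\notin U$.

Note that $S$ contains all the non-units of $\Z_n$. If it generates a proper subgroup of $\Z_n$, then this subgroup must be the set of non-units, so $n=\ell^{\nu}$ for some prime $\ell$, with $\nu\geq 2$ and $A=\Z_n^*$. This gives three cases.

\medskip

\noindent{\bf Case 1: $S$ generates $\Z_n$.} Since $0\in S=-S$ and $n\geq 5$, we have $|S|\geq 3$. The reflection representation of $W$, reduced mod~$(3)$, acts on a vector space over $F_3$ with basis $v_i$ ($i\in\Z_n$) by
\[r_a(v_a)=-v_a,\qquad r_a(v_b)=v_b\;\;(a-b\in A),\qquad r_a(v_b)=v_b+2v_a\;\;(a-b\in S\setminus\{0\}).\]
Its determinant is $\varepsilon$, and as $S$ generates $\Z_n$ the orbit of $v_0$ spans the space. Let $K$ be the intersection of its kernel with $W'$. This has finite index in $\Lambda$ and is normal in $E$.

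Let $P=\langle r_i\mid i\neq 0\rangle$ and $C=\langle r_i\mid i\in A\rangle$, so that $W=P*_C(C\times\langle r_0\rangle)$. Then $W$ acts on a tree with vertex set $W/P$ and arc set $W/C$, where $wC$ runs from $wP$ to $wr_0P$. Since $K\leq W'$, no element of $K$ reverses an edge. The quotient by $K$ is a finite connected graph $Y$, with arc set $W/KC$ and valency
\[|KP:KC|\geq|W'P:W'C|=2^{|S|-1}\geq 4.\]
Its fundamental group $\Phi$ is thus a non-abelian free group. By Bass--Serre theory~\cite{Ser} there is an epimorphism $\pi:K\to\Phi$ whose kernel is generated by the subgroups $K\cap wPw^{-1}$. Let $M$ be the group of homomorphisms $K\to\Z$ which factor through $\pi$; as a $W$-module it is $H^1(Y,\Z)$. We claim that if $e=w\alpha$ fixes every element of $M$ then $e\in\Lambda$.

For each pair $\{a,b\}$ with $a-b\in S\setminus\{0\}$, killing the other generators gives a retraction $W\to\langle r_a,r_b\rangle$. It maps $K$ into $\langle(r_ar_b)^2\rangle\cong\Z$, so it defines, up to sign, a homomorphism $\psi_{\{a,b\}}:K\to\Z$. This is non-zero on the non-trivial powers of $r_ar_b$ lying in $K$, whereas the homomorphisms associated with all other pairs vanish on them. Moreover,
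\[\psi_{\{a,b\}}^e=\pm\psi_{\alpha^{-1}\{a,b\}}.\]
For $b\in S\setminus\{0\}$ the image of $P$ in $\langle r_0,r_b\rangle$ is finite, so $\psi_{\{0,b\}}\in M$. Thus $\alpha$ preserves each such pair $\{0,b\}$. There are at least two of these, so $\alpha$ fixes $S$ pointwise, and as $S$ generates $\Z_n$ we have $\alpha=1$.

Now $e=w$ acts trivially on $H^1(Y,\Z)$. An automorphism of a finite connected graph with all valencies at least $3$ which acts trivially on integral cohomology fixes every arc. Hence $w$ lies in every conjugate of $KC$. Since $KC$ fixes $v_0$, it follows that $w$ fixes the orbit of $v_0$ pointwise, so it acts trivially on the whole space. Thus $\varepsilon(w)=1$, proving the claim.

Each of the finitely many cosets $Ke$ outside $\Lambda$ therefore fixes only a subgroup of lower rank in $M$. Choose $\psi\neq 0$ in $M$ outside all these subgroups. Lemma~3.4 and Corollary~3.3 then give the required maps.

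\medskip

\noindent{\bf Case 2: $n=2^{\nu}\geq 8$ and $A=\Z_n^*$.} Here $U$ consists either of the units $j\equiv 1$ mod~$(4)$, or of the units $j\equiv 1$ or $3$ mod~$(8)$. For any prime $p\equiv 1$ mod~$(8)$, let $\omega\in F_p^*$ have order $4$ or $8$ respectively. Let $K$ be the subgroup of index $2$ in $\Lambda$ generated by $x$ and $x'=yxy$. It is normal in $E$, with defining relations $x^n={x'}^n=(x^j{x'}^j)^2=1$ for all odd $j$. Define
\[f(x):t\mapsto\omega t,\qquad f(x'):t\mapsto-\omega^{-1}t+1.\]
These transformations have orders dividing $n$, and $f(x)^jf(x')^j$ has multiplier $-1$ for odd $j$. Thus $f$ is a homomorphism, and its image is non-abelian.

The cosets of $K$ in $E$ are represented by the elements $h_j$ and $yh_j$. Evaluating at $x$, we see that these can fix $\theta$ only if $\omega^j=\omega$ or $(-\omega^{-1})^j=\omega$ respectively. Since $-\omega^{-1}$ is $\omega$ or $\omega^3$ as $\omega$ has order $4$ or $8$, either equation implies that $j\in U$. Hence $f$ is $U$-admissible, and Corollary~3.3 applies.

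\medskip

\noindent{\bf Case 3: $n=\ell^{\nu}$, with $\ell$ odd, $\nu\geq 2$ and $A=\Z_n^*$.} Here $U$ is the group of squares. In this case we use a permutation module in characteristic $2$. It comes from a theorem of Bryant and Kov\'acs~\cite{BK}, which was applied to graph coverings in~\cite{PS}. Let $\Phi$ be a non-abelian free group of finite rank, and put $\Phi_1=\Phi$ and $\Phi_{i+1}=\Phi_i^2[\Phi_i,\Phi]$. The automorphisms of $\Phi$ act on $\Phi_i/\Phi_{i+1}$ through $\Sigma=GL(\Phi/\Phi_2)$, and the theorem states that for all sufficiently large $i$ this module contains a regular $F_2\Sigma$-submodule.

We have $W=W_0\times\cdots\times W_{\ell-1}$, where $W_c=\langle r_i\mid i\equiv c\;{\rm mod}\,(\ell)\rangle$ is a free product of $n/\ell\geq 3$ groups of order $2$. Take $\Phi=W_0'$ and $E_0=\langle W_0,x^{\ell},h_j\mid j\in A\rangle$. Then $E_0$ acts on the Cayley graph $Q$ of $W_0/\Phi$, a cube of dimension $n/\ell$. The group $\Phi$ is the fundamental group of $Q$, and $\Phi/\Phi_2$ is its cycle space over $F_2$. An element $w\alpha\in E_0$ acting trivially on this space preserves every $4$-cycle, so it acts trivially on $Q$. Then $w\in\Phi$ and $\alpha=h_j$ with $j\equiv 1$ mod~$(n/\ell)$, so $j$ is a square. The kernel of $E_0\to\Sigma$ is therefore contained in the subgroup $E_0\cap E_U$, which has index $2$ in $E_0$.

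For large $i$ the module $\Phi_i/\Phi_{i+1}$ contains a regular module for the image of $E_0$ in $\Sigma$. Summing over the two cosets of the image of $E_0\cap E_U$, we obtain linearly independent vectors $a$ and $b$, fixed by $E_0\cap E_U$ and transposed by the other elements of $E_0$. Put $R_i=\prod_cx^c\Phi_ix^{-c}$, a normal subgroup of $E$ contained in $W'$. Let $a_c,b_c\in R_i/R_{i+1}$ be the conjugates of $a$ and $b$ by $x^c$. They depend only on $c$ mod~$(\ell)$, and the generators of $E$ permute these $2\ell$ independent vectors as follows:
\begin{itemize}
\item $x$ sends $a_c,b_c$ to $a_{c+1},b_{c+1}$;
\item a generator $r_l$ of $W_c$ transposes $a_c$ and $b_c$, and fixes the others;
\item $h_j$ sends $a_c,b_c$ to $a_{jc},b_{jc}$ if $j\in U$, and to $b_{jc},a_{jc}$ otherwise.
\end{itemize}
Consider the sums $\sum_cd_c$ with each $d_c\in\{a_c,b_c\}$, and call such a sum even or odd according to the number of terms $b_c$ in it. Since $\ell$ is odd, each of the above generators preserves or reverses parity as it does or does not lie in $E_U$. The same therefore holds for all elements of $E$. Let $N/R_{i+1}$ be the span of the even sums. It contains no odd sum, since the sum of the coefficients of the vectors $b_c$ vanishes on it. Hence the normaliser of $N$ in $E$ is $E_U$.

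By $(3)$, $W'$ is a base subgroup, so Lemma~3.1 gives a map of type $\{4,n\}$ with a simple graph and exponent group $U$. As $|\Lambda:N|\geq|\Phi:\Phi_i|$ is unbounded, we obtain infinitely many such maps. \hfill$\square$

\section{Triangular and pentagonal maps}

Triangulations have to be excluded from Corollary~2.4. Restrictions on their exponents were found by \v Sir\'a\v n and Wang~\cite{SW}, and the following calculation shows how strong such restrictions can be.

\begin{prop}
If $n$ is a power of a prime $\ell\geq 5$, then an orientably regular map of type $\{3,n\}$ has no exponents other than $\pm1$.
\end{prop}

\noindent{\sl Proof.} Suppose that $(xy)^3=(x^jy)^3=1$ in the automorphism group. Replacing $j$ with $-j$ if necessary, we may assume that $j+1$ is a unit. We have $yx^ay=x^{-a}yx^{-a}$ for $a=1$ and $a=j$. Multiplying these two equations in both orders, we find that $w=yx^{j+1}y$ satisfies
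\[w=x^{-1}w^{-1}x^{-j}=x^{-j}w^{-1}x^{-1}.\]
Thus $z=x^{j-1}$ commutes with $w$, and hence with its power $yxy$. It therefore commutes with $y=x(yxy)x$, so it is central. Then $1=(zxy)^3=z^3$, and since $n$ is coprime to $3$ we have $j=1$. \hfill$\square$

\medskip

We have not determined the possible exponent groups of type $\{3,n\}$ for general $n$. The only other case left open is that in which $m=5$, $n$ is odd, and three elements of $\pm U$ have sum $0$. The graph $\Gamma$ then has triangles, so the triangle of groups in \S 5 is spherical and (A) does not apply. Corollary~3.3 remains valid in this case, but we do not know whether $\Lambda(5,n,\Z_n^*)$ has a base subgroup for every odd $n\geq 5$.

\end{document}
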